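\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lw}{\langle w\rangle}
\newcommand{\mm}{\mathcal M}
\newcommand{\mt}{\mathcal T}
\newcommand{\mx}{\mathcal X}
\newcommand{\mn}{\mathcal N}
\newcommand{\me}{\mathcal E}
\newcommand{\mf}{\mathcal F}
\newcommand{\mk}{\mathcal K}
\newcommand{\ml}{\mathcal L}
\newcommand{\mh}{\mathcal H}
\newcommand{\sfM}{\mathsf M}
\newcommand{\intr}{\int_{\R^3}}
\newcommand{\intt}{\int_{\T^3}}
\newcommand{\inttr}{\iint_{\T^3\times\R^3}}

\title[Hydrodynamic limit for moderately thick sprays]{Uniform-in-time hydrodynamic limit for moderately thick sprays with Boltzmann or BGK collisions}
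\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
A moderately thick spray is a cloud of colliding droplets carried by a gas. We study the hard-sphere Boltzmann equation, or the BGK equation, coupled with the compressible Navier--Stokes equations by a drag force proportional to the gas density. As the Knudsen number $\e$ tends to zero, we derive the two-phase Euler/Navier--Stokes system, including the equation for the droplet temperature. The two-phase flow may have any amplitude. The error in the macroscopic fields is $O(\e)$ on every time interval, finite or infinite, on which this flow stays bounded in a Sobolev norm and away from vacuum. For hard spheres we also construct global solutions describing cold sprays, with bounds independent of $\e$. Finally, we show that the distance of a hard-sphere spray to local equilibrium can reach a fractional power of $\e$ at large times, which does not happen for the BGK model.
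\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Two descriptions of a spray are in common use. In the first, which goes back to \cite{R81,W58}, the droplets obey a kinetic equation. In the second they form a fluid that interpenetrates the gas. The second description is expected to follow from the first when collisions between droplets are frequent; see \cite{DM10} for formal asymptotics of this kind.

We study this question for moderately thick sprays, in which the droplets collide but occupy a negligible volume. The equations are
\begin{equation}\label{main}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot(\rho(u-v)f)=\frac1\e Q(f),\\
&\pa_t\rho+\nabla_x\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+\nabla_x p(\rho)-\mu\Delta_x u=\rho\intr(v-u)f\,dv,
\end{aligned}
\end{equation}
with initial data $(f_0,\rho_0,u_0)$. Here $x\in\T^3=(\R/\mathbb Z)^3$, $v\in\R^3$, $f$ is the droplet distribution, $\rho$ and $u$ are the gas density and velocity, $\mu>0$, and $\e>0$ is the Knudsen number. The pressure is smooth on $(0,\infty)$ with $p'>0$, for instance $p=\rho^\gamma$. We set
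\[
\rho_f=\intr f\,dv,\qquad \rho_fu_f=\intr vf\,dv,\qquad 3\rho_fT_f=\intr|v-u_f|^2f\,dv,
\]
\[
M_{n,U,T}(v)=\frac{n}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}},\qquad \mm(f)=M_{\rho_f,u_f,T_f},
\]
and consider two collision operators:
\[
{\rm(HS)}\quad Q(f)=B(f,f),\qquad\qquad {\rm(BGK)}\quad Q(f)=\rho_f^\alpha(\mm(f)-f),\quad\alpha\in[0,1].
\]
The first is the hard-sphere Boltzmann operator,
\[
B(f,h)=\frac12\intr\int_{\mathbb S^2}|(v-v_*)\cdot \mathbf e|\,(f'h'_*+h'f'_*-fh_*-hf_*)\,d\mathbf e\,dv_*,
\]
where $v'=v-((v-v_*)\cdot \mathbf e)\mathbf e$ and $v'_*=v+v_*-v'$. If $f$ tends to a local Maxwellian $M_{\bar n,\bar U,\bar T}$ as $\e\to0$, the moments of \eqref{main} give the two-phase system
\begin{equation}\label{two}
\begin{aligned}
&\pa_t\bar n+\nabla\cdot(\bar n\bar U)=0,\\
&\pa_t\bar U+\bar U\cdot\nabla\bar U+\bar n^{-1}\nabla(\bar n\bar T)=\bar\rho(\bar u-\bar U),\\
&\pa_t\bar T+\bar U\cdot\nabla\bar T+\tfrac23\bar T\,\nabla\cdot\bar U=-2\bar\rho\bar T,\\
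&\pa_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=0,\\
&\pa_t(\bar\rho\bar u)+\nabla\cdot(\bar\rho\bar u\otimes\bar u)+\nabla p(\bar\rho)-\mu\Delta\bar u=\bar\rho\bar n(\bar U-\bar u).
\end{aligned}
\end{equation}

Sprays without collisions are fairly well understood near equilibrium. Convergence to a monokinetic state is proved in \cite{HMM20} for an incompressible fluid, and the stability of constant monokinetic states in a compressible fluid in \cite{BEH26}. Global solutions with Brownian noise and density-dependent drag are constructed in \cite{LMW17}. Relaxation with a locally averaged drag is studied in \cite{CS26}.

Less is known with collisions. Mathiaud \cite{M10} obtained local smooth solutions for the Boltzmann equation coupled with an inviscid gas. For the BGK equation in an incompressible fluid, global weak solutions and local strong solutions are found in \cite{CY20} and \cite{CLY21}. Our starting point is the work of Choi and Jung \cite{CJ22}, who proved local well-posedness of \eqref{main} with the BGK operator and $\e=1$, and described the large-time behavior of global solutions under assumed bounds. None of these results is uniform in $\e$.

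Two-phase limits have been justified by relative entropy in \cite{CCK16,CJ21}. There the collisions are modeled by local alignment and noise with a prescribed temperature, so the droplet phase is isothermal, and the time interval is finite. The limits in \cite{GJV04,HM24,MV08} concern strong drag, which is a different regime.

In this paper we justify \eqref{two} for both collision operators, for flows of any size, and uniformly in time. To our knowledge, the derivation of \eqref{two} from \eqref{main} is new even on short time intervals, and global regular solutions were not known for sprays with Boltzmann collisions.

\subsection{Difficulties and comparison with earlier results}

For the Boltzmann equation alone, the Euler limit is known for analytic data near a constant Maxwellian \cite{N78,UA83}, and by Hilbert expansion \cite{C80,GJJ09,L87}. These results hold on bounded time intervals. Three further difficulties arise for \eqref{main}.

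First, there is no Maxwellian equilibrium. If the gas has mean density one, the drag cools the droplets at the rate $T_f\sim e^{-2t}$, and $f$ tends to a Dirac mass in $v$. The bulk velocity may decay more slowly than $\sqrt{T_f}$, and then the Mach number of the droplet phase tends to infinity.

Second, the collision frequency of hard spheres is of order $\sqrt{T_f}/\e\sim e^{-t}/\e$. However small $\e$ is, the spray stops being collision dominated at time $\log(1/\e)$. An expansion in powers of $\e$ cannot be used beyond that time.

Third, as stressed in \cite{CJ22}, differentiating the drag produces $\nabla\rho\;v\cdot\nabla_vf$, which loses a power of $v$. This calls for an exponential weight that does not depend on $x$. The stiff collision term, however, is symmetric only for the weight $1/\mm(f)$, whose transport loses three powers of $v$.

\subsection{Outline of the strategy}

We write $v=U+\lambda w$, where $\lambda$ is a multiple of $e^{-t}$ and $U$ solves a pressureless equation driven by the gas. Velocity rescalings of this type are used in numerical work on granular media \cite{FR13}. In the variables $(x,w)$ the distribution does not concentrate, and every coefficient of the transport operator is integrable in time. Hence the kinetic estimates need only be uniform in the collision rate. All decay comes from viscosity and drag.

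The main tool is the weight
\[
W=\big(M+\eta e^{-a(t)|w|^2}\big)^{-1},
\]
where $M$ is the local Maxwellian of the solution, $a$ is small and decreasing, and $\eta\lesssim\e$. The linearized collision operator is still coercive for $W$. The failure of symmetry costs a factor $\eta$, which cancels $1/\e$. The transport of $W$ costs only $|\log\eta|^{3/2}$, and it gains the power of $w$ needed for the drag. No condition on the oscillation of the temperature and no Hilbert expansion are required.

The use of a local and a global Maxwellian together goes back to Caflisch \cite{C80}, and coercivity in non-symmetric weighted spaces is a theme of \cite{GMM17,MZ09}. We also use the macro--micro decomposition of \cite{LYY04} and, as in \cite{M10}, a Gaussian weight that weakens in time.

\subsection{Main results}

Fix an integer $N\ge4$. The symbol $\pa$ denotes a mixed derivative in position and velocity, of total order $|\pa|$, and $\nabla=\nabla_x$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
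\[
\phi(v)=(1,v,|v|^2),\qquad \Pi h=\intr\phi h\,dv,\qquad
[g]_{M_0}^2=\sum_{|\pa|\le N}\inttr\langle v\rangle^{4N}\frac{|\pa g|^2}{M_0}\,dxdv,
\]
where $M_0$ is a local Maxwellian. After a change of units and a Galilean transformation, we may and always do assume that
\begin{equation}\label{normal}
\intt\rho_0\,dx=1,\qquad \intt(\rho_0u_0+\rho_{f_0}u_{f_0})\,dx=0.
\end{equation}
Both quantities are conserved by \eqref{main}, and their analogues are conserved by \eqref{two}.

\begin{definition}
A solution $(f,\rho,u)$ of \eqref{main} on a time interval is regular if $f\ge0$, if $\rho,\rho_f,T_f>0$, and if on each compact subinterval $I'$
\begin{enumerate}
\item[(i)] $e^{a|v|^2}f\in C(I';H^N(\T^3\times\R^3))$ for some $a>0$,
\item[(ii)] $\rho,u\in C(I';H^{N+1}(\T^3))$ and $u\in L^2(I';H^{N+2}(\T^3))$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T1}
Let $Q$ be given by {\rm(HS)} or {\rm(BGK)}, and let $I=[0,t_*]$ or $I=[0,\infty)$. Let $\bar V=(\bar n,\bar U,\bar T,\bar\rho,\bar u)$ be a solution of \eqref{two} on $I$, normalized as in \eqref{normal}, such that
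\begin{equation}\label{hyp}
\sup_{t\in I}\|\bar V(t)\|_{H^{N+4}}<\infty,\qquad \inf_{I\times\T^3}\min\{\bar n,\bar\rho\}>0,\qquad \bar T(0)>0.
\end{equation}
Then there are $\e_0,\delta_0,c,C>0$ and $\kappa\in(0,\frac14]$ with the following property. Let $0<\e\le\e_0$, put $M_0=M_{\bar n,\bar U,\bar T}|_{t=0}$, and suppose that
\[
(\rho_0,u_0)=(\bar\rho,\bar u)(0),\qquad f_0=M_0+g_0\ge0,\qquad \Pi g_0=0,\qquad \delta:=[g_0]_{M_0}\le\delta_0.
\]
Then \eqref{main} has a unique regular solution on $I$, and
\begin{equation}\label{rate1}
\sup_{t\in I}\|(\rho_f,u_f,T_f,\rho,u)(t)-\bar V(t)\|_{H^{N-3}}\le C\e.
\end{equation}
Moreover, for all $t\in I$,
\begin{equation}\label{rate2}
\|T_f/\bar T-1\|_{L^\infty}\le Ce_\e(t),\qquad \|f-\mm(f)\|_{L^\infty_xL^1_v}\le C\delta e^{-ct/\e}+Ce_\e(t),
\end{equation}
where $e_\e(t)=\e$ for {\rm(BGK)} and $e_\e(t)=\min\{\e e^{(1-\kappa)t},\e^\kappa\}$ for {\rm(HS)}.
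\end{theorem}

The second theorem concerns cold sprays, whose density and temperature profiles may vary by any amount. It holds for every Knudsen number, and it provides global solutions of \eqref{two}.

\begin{theorem}\label{T2}
Let $Q$ be given by {\rm(HS)}, let $n_0,\theta_0\in H^{N+2}(\T^3)$ be positive, and put $M_0=M_{n_0,0,\theta_0}$. There are $\delta_0,\kappa,C>0$ with the following property. Suppose that \eqref{normal} holds and
\begin{align*}
&{\rm(i)}\quad f_0(x,v)=\lambda_0^{-3}(M_0+g_0)\Big(x,\frac{v-U_0(x)}{\lambda_0}\Big)\ge0,\qquad \lambda_0>0,\qquad\Pi g_0=0,\\
&{\rm(ii)}\quad \lambda_0+[g_0]_{M_0}+\|(\rho_0-1,u_0,U_0)\|_{H^{N+1}}\le\delta_0.
\end{align*}
Then, for every $\e>0$, the system \eqref{main} has a unique global regular solution. With $\lambda=\lambda_0e^{-t}$, it satisfies
\[
\min\{\rho,\rho_f,\lambda^{-2}T_f\}\ge C^{-1},\qquad \|(\rho_f,\lambda^{-2}T_f)\|_{H^N}\le C,\qquad \|(\rho-1,u,u_f)\|_{H^N}\le Ce^{-\kappa t}.
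\]
The system \eqref{two} with data $(n_0,U_0,\lambda_0^2\theta_0,\rho_0,u_0)$ has a global solution with the same bounds.
\end{theorem}

If $N\ge8$, Theorem \ref{T1} applies to the last solution with $I=[0,\infty)$ and with $N-4$ in place of $N$. There are also explicit global solutions with velocities that are not small. Let $\varkappa\in(0,1)$ solve $(1-\varkappa)(4\pi^2\mu-\varkappa)=\varkappa$. Then
\begin{equation}\label{shear}
\bar n=\bar\rho=1,\qquad \bar T=e^{-2t},\qquad \bar U=e^{-\varkappa t}(\sin2\pi x_2,0,0),\qquad \bar u=(1-\varkappa)\bar U
\end{equation}
solves \eqref{two}. This flow shows that the fractional power in \eqref{rate2} cannot be avoided.

\begin{theorem}\label{T3}
Let $Q$ be given by {\rm(HS)}, and let $f$ be the global solution in Theorem \ref{T1} associated with \eqref{shear} and $g_0=0$. There is $c>0$ such that, for all small $\e$,
\[
\sup_{t\ge0}\|f(t)-\mm(f(t))\|_{L^1(\T^3\times\R^3)}\ge c\,\e^\varkappa|\log\e|^{-3/2}.
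\]
\end{theorem}

\begin{remark}
Since $\varkappa\to0$ as $\mu\to0$, no exponent in \eqref{rate2} works for all viscosities in the hard-sphere case. For {\rm(BGK)} the same quantity is $O(\e)$. A collision frequency that ignores the temperature thus gives the correct macroscopic limit, but it misses the late departure from local equilibrium.
\end{remark}

\begin{remark}
The size $\delta_0$ of the initial layer in Theorem \ref{T1} is small but independent of $\e$. We do not treat shocks, vacuum, or inelastic collisions, and we do not identify the best value of $\kappa$.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} contains the relaxation of bounded two-phase flows and the properties of the weight $W$. In Section \ref{sec:3} we change variables and prove the estimates that are uniform in $\e$ and $t$. Theorem \ref{T1} is proved in Section \ref{sec:4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{sec:5}. The appendices treat the gas equations and local existence.

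\section{Preliminaries}\label{sec:2}

We write $X\simeq Y$ if $C^{-1}Y\le X\le CY$. We first show that \eqref{hyp} implies exponential relaxation. The argument is the modulated energy method of \cite{Ch16}.

\begin{lemma}\label{L:relax}
Under the assumptions of Theorem \ref{T1}, put $\bar\theta=e^{2t}\bar T$. There are $\Lambda\ge1$ and $\kappa_0>0$ such that, on $I$,
\begin{equation}\label{ref}
\bar n,\bar\theta,\bar\rho\ge\Lambda^{-1},\qquad \|(\bar n,\bar\theta)\|_{H^{N+2}}\le\Lambda,\qquad \|(\bar\rho-1,\bar u,\bar U)\|_{H^{N+2}}\le\Lambda e^{-\kappa_0t}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the bars. The transport equation for $T$ gives $T>0$. Let $P(\rho)=\rho\int_1^\rho s^{-2}(p(s)-p(1))\,ds\simeq(\rho-1)^2$. The energy
\[
\ml=\intt\Big(\frac12\rho|u|^2+P(\rho)+\frac12n|U|^2+\frac32nT\Big)dx
\]
satisfies $\ml'=-\mathcal D$, where $\mathcal D=\mu\|\nabla u\|_{L^2}^2+\intt\rho n(|u-U|^2+3T)\,dx$. The total momentum vanishes, so $\int(\rho+n)u=\int n(u-U)$. Poincar\'e's inequality then gives $\|u\|_{H^1}^2+\|U\|_{L^2}^2\le C\mathcal D$.

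Let $\psi=\nabla\Delta^{-1}(\rho-1)$. Then $\|\psi\|_{H^1}\le C\|\rho-1\|_{L^2}$ and $\|\pa_t\psi\|_{L^2}\le C\|u\|_{L^2}$. The momentum equation of the gas yields
\[
\frac d{dt}\intt\rho u\cdot\psi\,dx\ge c\|\rho-1\|_{L^2}^2-C\mathcal D.
\]
For small $\zeta>0$, the quantity $\ml-\zeta\int\rho u\cdot\psi\simeq\ml$ therefore decays exponentially. By interpolation with \eqref{hyp}, so does $\|(\rho-1,u,U)\|_{H^{N+3}}$. Finally,
\[
\pa_t\theta+U\cdot\nabla\theta=-\big(\tfrac23\nabla\cdot U+2(\rho-1)\big)\theta .
\]
The coefficients belong to $L^1(I;H^{N+2})$, which gives the bounds on $\theta$.
\end{proof}

In the rest of this section the velocity is called $w$. Let $\sfM(m)$ be the Maxwellian with $\Pi\sfM(m)=m$, and let $\theta(m)$ be its temperature. Since $\log\sfM(m)$ is a combination of the components of $\phi$, and $\Pi(\sfM'(m)\zeta)=\zeta$, we have
\begin{equation}\label{S}
\sfM'(m)\zeta=(\mathsf S(m)\zeta\cdot\phi)\,\sfM(m),\qquad \mathsf S(m)=\Big(\intr\phi\otimes\phi\,\sfM(m)\,dw\Big)^{-1},\qquad \zeta\in\R^5.
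\end{equation}
Let $m$ range over a compact set $\mk$ of moment vectors with positive density and temperature, and write $M=\sfM(m)$. We recall some classical facts; see \cite[Chapter 7]{CIP94} and \cite[Lemma 3]{G10}.

\begin{lemma}\label{L:grad}
The operator $L_Mh=2B(M,h)$ has the form
\[
L_Mh=-\nu_Mh+Kh,\qquad \nu_M\simeq\lw,\qquad Kh=\intr\mathsf k(w,w_*)\sqrt{M/M_*}\,h_*\,dw_*,
\]
and
\begin{equation}\label{gap}
-\intr\frac{hL_Mh}M\,dw\ge c\intr\lw\frac{h^2}M\,dw-C|\Pi h|^2.
\end{equation}
Let $\xi=(w-u_M)/\sqrt{\theta(m)}$, $d=|\xi-\xi_*|$ and $\tilde d=\big||\xi|^2-|\xi_*|^2\big|/d$. Then, for every $c'>0$,
\[
|\mathsf k|\le C(d+d^{-1})e^{-(d^2+\tilde d^2)/8},\qquad \intr d^{-1}e^{-c'(d^2+\tilde d^2)}\,dw_*\le C_{c'}\lw^{-1}.
\]
\end{lemma}

Fix $0<a_\infty\le a_0$ with $4a_0\theta(m)\le1$ on $\mk$. For $a\in[a_\infty,a_0]$, $0<\eta\le\eta_0\le e^{-1}$ and $0\le j\le N$, set
\begin{equation}\label{weight}
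\Phi=e^{-a|w|^2},\qquad G=M+\eta\Phi,\qquad \chi=\frac MG,\qquad W=\frac1G,\qquad W_j=(1+\eta_0|w|^2)^{2(N-j)}W.
\end{equation}
We write $|h|_{W_j}^2=\intr h^2W_j\,dw$. Note that $W_N=W$ and
\begin{equation}\label{basic}
M\le Ce^{-c|w|^2}\Phi,\qquad \frac c\Phi\le W\le\frac1M,\qquad \intr\lw^q|h|\,dw\le C_q|h|_W\quad(q\ge0).
\end{equation}

\begin{lemma}\label{L:weight}
If $\eta_0$ is small enough, depending on $\mk$, $a_\infty$ and $N$, the following hold uniformly in $m$, $a$ and $\eta$.
\begin{itemize}
\item[(i)] If $\Pi h=0$, then $-\intr hL_Mh\,W_j\,dw\ge c\,|\lw^{1/2}h|_{W_j}^2$.
\item[(ii)] For $q\ge0$, $\ |\lw^{q-1}B(h_1,h_2)|_W\le C_q\big(|\lw^qh_1|_W|h_2|_W+|h_1|_W|\lw^qh_2|_W\big)$.
\item[(iii)] For $\zeta\in\R^5$, $\ \big|\intr h\,(\sfM'(m)\zeta)\,W\,dw\big|\le C|\zeta|\big(|\Pi h|+\sqrt\eta\,|\lw^{-1}h|_W\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In this part the constants do not depend on $\eta_0$. We have $G_*/G\le M_*/M+\Phi_*/\Phi$. Also, $\log\sqrt{M/\Phi}$ equals $-q_0|\xi|^2$ plus an affine function of $\xi$ with bounded coefficients, where $q_0=\frac14-\frac12a\theta(m)\in[\frac18,\frac14-c]$. Hence
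\[
\Big(\frac{MW_j}{M_*W_{j*}}\Big)^{1/2}\le C(1+d)^{2N}e^{q_0d\tilde d+Cd}.
\]
Since $q_0d\tilde d\le\frac{q_0}2(d^2+\tilde d^2)$, the kernel of $W_j^{1/2}KW_j^{-1/2}$ is bounded by the symmetric kernel $Cd^{-1}e^{-c(d^2+\tilde d^2)}$. By Lemma \ref{L:grad} and Schur's test, the operators $\mathbf 1_{|w|>R}K$ and $K\mathbf 1_{|w|>R}$ have norm at most $CR^{-1/2}$ on $L^2(W_j)$.

Let $h_1=h\mathbf 1_{|w|\le R}$ and $h_2=h-h_1$. On $\{|w|\le R\}$ we have $|MW_j-1|\le C_R\eta_0$. If $C_R\eta_0\le\frac12$, it follows that
\[
-\intr hL_Mh\,W_j\,dw\ge-\intr\frac{h_1L_Mh_1}M\,dw+\intr\nu_Mh_2^2W_j\,dw-(CR^{-1/2}+C_R'\eta_0)|h|_{W_j}^2.
\]
By \eqref{basic}, $|\Pi h_1|=|\Pi h_2|\le Ce^{-cR^2}|h|_{W_j}$. We apply \eqref{gap} to $h_1$, choose $R$ large, and then choose $\eta_0$ small.

(ii) The loss terms are bounded by the last inequality in \eqref{basic}. For the gain terms we use $M'M_*'=MM_*$, $\Phi'\Phi_*'=\Phi\Phi_*$ and $M\le C\Phi$. These give $G'G_*'\le CG\Phi_*$. By the Cauchy--Schwarz inequality,
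\[
\Big(\iint|w-w_*||h_1'h_{2*}'|\,d\mathbf e\,dw_*\Big)^2\le C\lw^2G\iint(h_1^2W)'(h_2^2W)_*'\,d\mathbf e\,dw_*.
\]
We multiply by $\lw^{2q-2}W$, use $\lw^{2q}\le C(\langle w'\rangle^{2q}+\langle w_*'\rangle^{2q})$, and integrate in $w$. The map $(w,w_*)\mapsto(w',w'_*)$ preserves measure, and (ii) follows.

(iii) By \eqref{S}, the integral equals $\mathsf S(m)\zeta\cdot\big(\Pi h-\int\phi h(1-\chi)\,dw\big)$. Since $(1-\chi)^2G\le\eta\Phi$, the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{Reformulation \& uniform bound estimates}\label{sec:3}

We prove the existence parts of Theorems \ref{T1} and \ref{T2} together. Let $\lambda=\lambda_0e^{-t}$. We work near one of the following reference states.
\begin{itemize}
\item[(A)] $\lambda_0=1$, $(\bar n,\bar\theta,\bar U,\bar\rho,\bar u)$ is as in Lemma \ref{L:relax}, and $E=\lambda\bar n^{-1}\nabla(\bar n\bar\theta)$.
\item[(B)] $Q$ is given by (HS), $\lambda_0\le1$, $I=[0,\infty)$, $(\bar n,\bar\theta,\bar U,\bar\rho,\bar u)=(n_0,\theta_0,0,1,0)$, and $E=0$.
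\end{itemize}
In both cases \eqref{ref} holds and $\|E\|_{H^{N+1}}\le C\lambda$. Unless we say otherwise, constants are independent of $\e$, $\lambda_0$ and $t$.

\subsection{Rescaled system}

Let $U$ solve the second equation in \eqref{resc} below, and put $F(t,x,w)=\lambda^3f(t,x,U+\lambda w)$. Along the characteristics of \eqref{main}, the variable $w=(v-U)/\lambda$ satisfies
\[
\dot w=E-Aw,\qquad Aw:=(\rho-1)w+(w\cdot\nabla)U.
\]
We define
\[
D=\pa_t+(U+\lambda w)\cdot\nabla_x+(E-Aw)\cdot\nabla_w,
\]
\[
\mt F=\pa_tF+\nabla_x\cdot((U+\lambda w)F)+\nabla_w\cdot((E-Aw)F)=DF-3(\rho-1)F.
\]
Let $\omega=1$ for (HS) and $\omega=0$ for (BGK), and set $\sigma=\lambda^\omega/\e$ and $\mathsf h(\rho)=p'(\rho)/\rho$. With $n=\int F\,dw$ and $J=\int wF\,dw$, the system \eqref{main} becomes
\begin{equation}\label{resc}
\begin{aligned}
&\mt F=\sigma Q(F),\\
&\pa_tU+U\cdot\nabla U=\rho(u-U)-\lambda E,\\
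&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_tu+u\cdot\nabla u+\mathsf h(\rho)\nabla\rho-\mu\rho^{-1}\Delta u=n(U-u)+\lambda J.
\end{aligned}
\end{equation}
We use the notation
\[
m=\Pi F,\qquad M=\sfM(m),\qquad g=F-M,\qquad \bar M=M_{\bar n,0,\bar\theta},\qquad \bar m=\Pi\bar M,
\]
\[
z=m-\bar m,\qquad (r,y,Y)=(\rho-\bar\rho,\,u-\bar u,\,U-\bar U).
\]
Thus $n-\bar n$ and $J$ are components of $z$, and
\begin{equation}\label{back}
\rho_f=n,\qquad u_f=U+\lambda J/n,\qquad T_f=\lambda^2\theta(m),\qquad \|f-\mm(f)\|_{L^1_v}=\|g\|_{L^1_w}.
\end{equation}
The span of the components of $\phi$ is stable under differentiation. Hence $\Pi\pa g=0$ for every mixed derivative $\pa$.

The reference state solves the last three equations of \eqref{resc} with $(n,J)=(\bar n,0)$. Let $\bar\mt$ be the operator $\mt$ built from $(\bar\rho,\bar U)$, and let $\bar S=\bar\mt\bar M$. The equations for $\bar n$ and $\bar\theta$ and the definition of $E$ give
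\begin{equation}\label{res}
\Pi\bar S=0\quad\mbox{in case (A)},\qquad \bar S=\lambda w\cdot\nabla\bar M\quad\mbox{in case (B)}.
\end{equation}

\subsection{Fluid estimates and local existence}

Let $\beta(t)=e^{-\kappa t}$ with $0<\kappa\le\min\{\frac14,\frac{\kappa_0}2\}$. Then $\lambda\le\beta^2$ and $e^{-\kappa_0t}\le\beta^2$. Our first a priori assumption is
\begin{equation}\label{H1}
\|z\|_{H^N}+\beta^{-1}\|(r,y,Y)\|_{H^{N+1}}\le\delta_1.
\end{equation}
We fix $\delta_1\le1$, a compact set $\mk$ and a constant $K_0$, all independent of $\kappa$, such that \eqref{H1} implies, with a positive margin,
\begin{equation}\label{point}
m\in\mk,\qquad \rho\ge(2\Lambda)^{-1},\qquad |A|\le K_0\beta.
\end{equation}
We take $\delta_1$ so small that also $\sfM(\bar m+sz)\le CM^{3/4}$ for $0\le s\le1$. These Maxwellians, multiplied by any fixed polynomial in $w$, are then bounded in $L^2(M^{-1}dw)$.

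\begin{lemma}\label{L:fluid}
Assume \eqref{H1}. For each integer $2\le s\le N+1$ there is a functional $\ml_s\simeq\|(r,y,Y)\|_{H^s}^2$ such that
\[
\frac d{dt}\ml_s+c_0\ml_s\le C\beta\ml_s+Cq_s^2,\qquad q_s:=\beta^2\|n-\bar n\|_{H^{s-1}}+\lambda\|J\|_{H^{s-1}},
\]
where $c_0>0$ does not depend on $\kappa$.
\end{lemma}

The proof is in Appendix \ref{app:A}. We now fix $\kappa$ so that, in addition, $2\kappa\le c_0$. Then $\mx_s:=\beta^{-1}\ml_s^{1/2}$ satisfies
\begin{equation}\label{X}
\frac d{dt}\mx_s^2\le C\beta\mx_s^2+C\beta^{-2}q_s^2\le C\beta\big(\mx_s^2+\|z\|_{H^{s-1}}^2\big).
\end{equation}

Next we choose $a_0>0$ with $4a_0\theta(m)\le1$ on $\mk$, and put
\[
a(t)=a_0\exp\Big(-(2K_0+2)\int_0^t\beta\,ds\Big)\ge a_\infty:=a_0e^{-(2K_0+2)/\kappa}.
\]
For $\Phi=e^{-a(t)|w|^2}$, the bound on $A$ in \eqref{point} gives
\begin{equation}\label{gain}
D\log\Phi=(2K_0+2)\beta a|w|^2-2aw\cdot(E-Aw)\ge a_\infty\beta\lw^2-C\beta.
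\end{equation}
Let
\[
\|F\|_{\mh^s_t}^2=\sum_{|\pa|\le s}\inttr\lw^{4(s-|\pa|)}e^{a(t)|w|^2}|\pa F|^2\,dxdw.
\]
Continuity in $\mh^s_t$ means that each weighted derivative is continuous in time with values in $L^2$.

\begin{lemma}\label{L:local}
Fix $\e,\lambda_0,t_1,R>0$. Consider data at a time $t_0\le t_1$ with $F\ge0$ and $\|F\|_{\mh^N_{t_0}}\le R$, which satisfy \eqref{H1}. There is $\tau>0$, independent of $t_0$ and of these data, such that \eqref{resc} has a solution on $[t_0,t_0+\tau]\cap I$ satisfying \eqref{point} and
\[
F\ge0,\qquad F\in C_t\mh^N_t,\qquad \lw F\in L^2_t\mh^N_t,\qquad \rho,u,U\in C_tH^{N+1},\qquad u\in L^2_tH^{N+2}.
\]
Moreover, regular solutions of \eqref{main} are unique.
\end{lemma}

The proof is in Appendix \ref{app:B}.

\subsection{Kinetic estimates}

Let $\eta_0$ be given by Lemma \ref{L:weight}. We use the weights \eqref{weight} with $M=\sfM(m(t,x))$, $a=a(t)$ and
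\[
\eta(t)=\frac{\eta_0\,\beta(t)^{1-\omega}}{1+\sigma(0)},\qquad \ell(t)=|\log\eta(t)|^{3/2}.
\]
Since $|\log\eta|\le C(1+t)+\log(1+\sigma)$, we have, for every $\zeta>0$,
\begin{equation}\label{eta}
\sigma\eta\le\beta,\qquad \beta\ell\le\zeta\sigma+C_\zeta\beta^{1/2}.
\end{equation}
Let $\|\cdot\|_{W_j}$ and $(\cdot,\cdot)_{W_j}$ be the norm and the scalar product of $L^2(W_j\,dxdw)$. We set
\[
\|g\|_{j,q}^2=\sum_{|\pa|\le j}\|\lw^q\pa g\|_{W_{|\pa|}}^2,\qquad \|g\|_j=\|g\|_{j,0},\qquad \|g\|_{-1,q}=0.
\]
Our second a priori assumption is
\begin{equation}\label{H2}
\|g\|_N\le\delta_2,
\end{equation}
where $\delta_2\le1$ will be chosen in Proposition \ref{P}. In the rest of this section we assume \eqref{H1} and \eqref{H2}.

Since $m$ is bounded in $W^{2,\infty}$, we have $|\pa_x^k\sqrt{W_j}|\le C\lw^{2|k|}\sqrt{W_j}$ for $|k|\le2$. The polynomial factors in \eqref{weight} compensate for this loss. Indeed, Sobolev's inequality in $x$ gives
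\begin{equation}\label{sob}
\sup_x|\lw^q\pa g|_{W_j}\le C\sum_{|k|\le2}\|\lw^q\pa_x^k\pa g\|_{W_{j-2+|k|}}\le C\|g\|_{|\pa|+2,q}\qquad\mbox{if }|\pa|\le j-2.
\end{equation}
Put $b=\lambda+\|(\rho-1,U)\|_{H^{N+1}}$, so that $b\le C\beta$. The identity $\Pi\mt F=0$ and \eqref{basic} yield
\begin{equation}\label{dtm}
\|\pa_tm\|_{H^{N-1}}\le Cb.
\end{equation}

\begin{lemma}\label{L:coll}
If $|\pa|=j\le N$, then $\|\lw^{-\omega/2}\pa Q(F)\|_{W_j}\le C\|g\|_{j,\omega/2}$ and
\[
(\pa Q(F),\pa g)_{W_j}\le-c\|\lw^{\omega/2}\pa g\|_{W_j}^2+C\|g\|_{j-1,\omega/2}^2+C\delta_2^2\|g\|_{j,\omega/2}^2.
\]
\end{lemma}

\begin{proof}
For (HS) we have $Q(F)=L_Mg+B(g,g)$. The operator $B$ commutes with translations in $w$, so Leibniz's rule applies to all derivatives. Thus $\pa Q(F)-L_M\pa g$ is a sum of terms of two types, in which $|\pa'|+|\pa''|=j$.

The first type is $B(\pa'M,\pa''g)$ with $|\pa'|\ge1$. By Lemma \ref{L:weight}(ii),
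\[
|\lw^{-1/2}B(\pa'M,\pa''g)|_{W_j}\le C|\lw^{1/2}\pa'M|_{W_0}\,|\lw^{1/2}\pa''g|_{W_j}.
\]
If $|\pa'|\le N-2$, the first factor is bounded in $L^\infty_x$. Otherwise it is bounded in $L^2_x$ and $|\pa''|\le j-3$, so \eqref{sob} applies to the second factor. In both cases the $L^2_x$ norm is at most $C\|g\|_{j-1,1/2}$.

The second type is $B(\pa'g,\pa''g)$. By Lemma \ref{L:weight}(ii) and symmetry, it suffices to bound $|\lw^{1/2}\pa'g|_{W_j}|\pa''g|_W$ in $L^2_x$. If $|\pa''|\le N-2$, we apply \eqref{sob} to the second factor. Otherwise $|\pa'|\le j-3$, and we apply it to the first. We obtain the bound $C\|g\|_N\|g\|_{j,1/2}$.

Since $\Pi\pa g=0$, the claims follow from Lemma \ref{L:weight}(i),(ii) and Young's inequality.

For (BGK) we have $Q(F)=-n^\alpha g$ with $n\ge c$. The terms in which $n^\alpha$ is differentiated are handled like those of the first type.
\end{proof}

\begin{lemma}\label{L:trans}
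Let $0\le j\le N$. If $\lw H$ and $\lw^{-1}\mt H$ belong to $L^2_tL^2(W_j)$, then
\[
\frac d{dt}\|H\|_{W_j}^2+a_\infty\beta\|\lw H\|_{W_j}^2\le2(\mt H,H)_{W_j}+\inttr\Xi H^2W_j\,dxdw,
\]
where $\Xi=C\beta\min\{\ell,\lw^3\}+(1-\omega)(1-\chi)$. Moreover,
\begin{equation}\label{comm}
\|\lw^{-1}[\pa,\mt]g\|_{W_j}\le C\beta\|g\|_j\qquad\mbox{if }|\pa|=j.
\end{equation}
\end{lemma}

\begin{proof}
A cutoff in $w$ and Friedrichs' commutator lemma justify the identity
\[
\frac d{dt}\|H\|_{W_j}^2=2(\mt H,H)_{W_j}+\inttr\big(D\log W_j+3(\rho-1)\big)H^2W_j\,dxdw.
\]
The polynomial factor in $W_j$ contributes at most $C\beta$ to $D\log W_j$. We also have
\[
D\log W=-\chi D\log M-(1-\chi)D\log\Phi+(1-\omega)\kappa(1-\chi).
\]
By \eqref{dtm}, $|D\log M|\le C\beta\lw^3$. Together with \eqref{gain}, this gives
\[
D\log W\le C\beta(1+\chi\lw^3)-a_\infty\beta\lw^2+(1-\omega)(1-\chi).
\]
By \eqref{basic}, $\chi\le\min\{1,C\eta^{-1}e^{-c|w|^2}\}$. Hence $\chi\lw^3\le C\min\{\ell,\lw^3\}$, and the first claim follows.

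Each term of $[\pa,\mt]g$ is the product of a derivative $\pa'g$ with $|\pa'|\le j$, at most one power of $w$, and a coefficient. The coefficient is $\lambda$ or a derivative of order $i\le j$ of $(U,E,A,\rho-1)$. If $i\le N-2$, it is $O(\beta)$ in $L^\infty$. Otherwise it is $O(\beta)$ in $L^2$ and $|\pa'|\le j-i+1\le j-2$, so \eqref{sob} applies. This proves \eqref{comm}.
\end{proof}

We can now prove the main estimate. Let
\[
\mn=\|z\|_{H^N}+\|g\|_N+\mx_{N+1},\qquad
\mathsf d=\begin{cases}\displaystyle\e+\int_0^\infty\frac{\beta^2}{\sigma+\beta^{1/2}}\,dt&\mbox{in case (A)},\\[2mm] \lambda_0^2&\mbox{in case (B)}.\end{cases}
\]

\begin{proposition}\label{P}
Let $\delta_2$ be small enough and, in case {\rm(A)}, let $\e$ be small enough. If \eqref{H1} and \eqref{H2} hold on $[0,t]$, then
\begin{equation}\label{top}
\mn(t)^2+\int_0^t\sigma\|g\|_N^2\,ds\le C\big(\mn(0)^2+\mathsf d\big)
\end{equation}
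and
\begin{equation}\label{low}
\|g(t)\|_{N-1}\le Ce^{-c\int_0^t\sigma}\|g(0)\|_{N-1}+C\int_0^te^{-c\int_s^t\sigma}\beta(s)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mf=\beta\|g\|_N+\sqrt\e\,\beta\mn$ in case (A) and $\mf=\lambda\mn$ in case (B). In case (B) we have $b\le\lambda+C\beta\mn$. Thus $b\|g\|_N\le C(\mf+\beta\mn^2)$ in both cases. We also put
\[
\mathcal R_j=\sigma\|g\|_{j-1,\omega/2}^2+\delta_2^2\sigma\|g\|_{j,\omega/2}^2+(\beta\ell+1-\omega)\|g\|_j^2.
\]

\noindent$\bullet$ (Step A: At most $N-1$ derivatives in $x$) We use the equation $\mt g=\sigma Q(F)-\mt M$, in which
\[
\mt M=\sfM'(m)\big(\pa_tm+(U+\lambda w)\cdot\nabla m\big)+(E-Aw)\cdot\nabla_wM-3(\rho-1)M.
\]
Let $|\pa|=j\le N$, with at most $N-1$ derivatives in $x$. By \eqref{dtm} and $W\le1/M$, we have $\|\pa\mt M\|_{W_j}\le Cb$. We apply Lemma \ref{L:trans} to $H=\pa g$. By \eqref{comm}, the commutator contributes at most
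\[
C\beta\|g\|_j\|\lw\pa g\|_{W_j}\le a_\infty\beta\|\lw\pa g\|_{W_j}^2+C\beta\|g\|_j^2.
\]
Together with Lemma \ref{L:coll}, this gives
\begin{equation}\label{stepA}
\frac d{dt}\|\pa g\|_{W_j}^2+c\sigma\|\lw^{\omega/2}\pa g\|_{W_j}^2\le C\mathcal R_j+Cb\|g\|_j.
\end{equation}

\noindent$\bullet$ (Step B: Time derivative of the moments) We have
\begin{equation}\label{diff}
\mt(F-\bar M)=\sigma Q(F)-\bar S-S_1,\qquad S_1=\nabla_x\cdot(Y\bar M)-\nabla_w\cdot\big((rw+w\cdot\nabla Y)\bar M\big).
\end{equation}
Here $\|\pa_x^kS_1\|_W\le C\beta\mx_{N+1}$ for $|k|\le N$. Applying $\Pi$ removes the collision term and yields
\begin{equation}\label{dtz}
\|\pa_tz\|_{H^{N-1}}\le C\beta\mn+\|\Pi\bar S\|_{H^{N-1}}.
\end{equation}
By \eqref{res}, it follows that
\begin{equation}\label{stepB}
\Big|\frac d{dt}\|z\|_{L^2}^2\Big|+\mn\|\pa_tz\|_{H^{N-1}}\le C(\beta\mn^2+\mf).
\end{equation}

\noindent$\bullet$ (Step C: $N$ derivatives in $x$) Let $|k|=N$. To avoid losing a derivative, we estimate $g$ and $z$ together through
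\[
Z_k=\pa_x^kg+\sfM'(m)\pa_x^kz.
\]
Since $\Pi Z_k=\pa_x^kz$, \eqref{basic} shows that
\begin{equation}\label{equiv}
\|Z_k\|_W\simeq\|\pa_x^kg\|_W+\|\pa_x^kz\|_{L^2}.
\end{equation}
We have $\pa_x^k(F-\bar M)=Z_k+R_k$ with $R_k=\pa_x^k(M-\bar M)-\sfM'(m)\pa_x^kz$. Hence \eqref{diff} gives
\[
\mt Z_k=\sigma\pa_x^kQ(F)-\pa_x^k\bar S-[\pa_x^k,\mt]g-\big(\pa_x^kS_1+[\pa_x^k,\mt](M-\bar M)+\mt R_k\big).
\]
We denote the scalar products of these four terms with $Z_k$ in $L^2(W)$ by $\mathsf I_1,\dots,\mathsf I_4$.

For $\mathsf I_1$, we use $\Pi\pa_x^kQ(F)=0$, Lemma \ref{L:weight}(iii) and Lemma \ref{L:coll}. For every $\zeta>0$, they give
\[
\sigma\big|(\pa_x^kQ(F),\sfM'(m)\pa_x^kz)_W\big|\le C\sigma\sqrt\eta\,\|g\|_{N,\omega/2}\,\mn\le\zeta\sigma\|g\|_{N,\omega/2}^2+C_\zeta\beta\mn^2,
\]
where we used $\sigma\eta\le\beta$. The remaining part $\sigma(\pa_x^kQ(F),\pa_x^kg)_W$ is bounded by Lemma \ref{L:coll}.

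For $\mathsf I_2$ in case (A), we have $\|\pa_x^k\bar S\|_W\le C\beta$, $\Pi\bar S=0$ and $\eta\le\e$. Lemma \ref{L:weight}(iii) then gives $|\mathsf I_2|\le C\mf$. In case (B) the same bound follows directly from \eqref{res}.

For $\mathsf I_3$, \eqref{comm} gives $2|\mathsf I_3|\le a_\infty\beta\|\lw Z_k\|_W^2+C\beta\mn^2$.

For $\mathsf I_4$, the first two terms in the bracket have norm at most $C\beta\mn$. By the chain rule, $R_k$ is a sum of terms
\[
\big(\sfM^{(i)}(m)-\sfM^{(i)}(\bar m)\big)[\pa_x^{k_1}\bar m,\dots,\pa_x^{k_i}\bar m]\quad(i\ge1),\qquad
\sfM^{(i)}(m)[\pa_x^{k_1}z,\pa_x^{k_2}z_2,\dots,\pa_x^{k_i}z_i]\quad(i\ge2),
\]
where $z_l\in\{z,\bar m\}$, $|k_l|\ge1$ and $\sum_lk_l=k$. Every term contains a factor $z$ or a derivative of $z$, and only derivatives of $z$ of order at most $N-1$ occur. After one more derivative in $t$ or $x$, at most one factor has order greater than $N-2$, because $N\ge4$. We put a factor of highest order in $L^2$ and the others in $L^\infty$. Since $\|\pa_t\bar m\|_{H^N}\le C\beta$, we obtain
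\[
\|\mt R_k\|_W\le C\big(\beta\|z\|_{H^N}+\|\pa_tz\|_{H^{N-1}}\big).
\]
By \eqref{stepB}, $|\mathsf I_4|\le C(\beta\mn^2+\mf)$.

It remains to bound the term with $\Xi$. On $\pa_x^kg$ we use $\Xi\le C\beta\ell+1-\omega$. On $\sfM'(m)\pa_x^kz$ we use $\Xi\le C\beta\lw^3+(1-\omega)(1-\chi)$, together with $(1-\chi)M^2W\le\eta\Phi$ and $(1-\omega)\eta\le\beta$. Thus
\[
\inttr\Xi Z_k^2W\,dxdw\le C(\beta\ell+1-\omega)\|g\|_N^2+C\beta\mn^2.
\]
Lemma \ref{L:trans} now gives
\begin{equation}\label{stepC}
\frac d{dt}\|Z_k\|_W^2+c\sigma\|\lw^{\omega/2}\pa_x^kg\|_W^2\le C\mathcal R_N+2\zeta\sigma\|g\|_{N,\omega/2}^2+C_\zeta\beta\mn^2+C\mf.
\end{equation}

\noindent$\bullet$ (Step D: Summation) For a large constant $K_1$, let
\[
\me=\mx_{N+1}^2+\|z\|_{L^2}^2+\sum_{|k|=N}\|Z_k\|_W^2+\sum_\pa K_1^{N-|\pa|}\|\pa g\|_{W_{|\pa|}}^2,
\]
where the last sum runs over the derivatives of Step A. By \eqref{equiv}, $\me\simeq\mn^2$. By \eqref{eta} and the identity $1-\omega=(1-\omega)\e\sigma$,
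\[
\mathcal R_j\le\sigma\|g\|_{j-1,\omega/2}^2+\big(\delta_2^2+\zeta+(1-\omega)\e\big)\sigma\|g\|_{j,\omega/2}^2+C_\zeta\beta^{1/2}\|g\|_j^2.
\]
We add \eqref{X}, \eqref{stepA}, \eqref{stepB} and \eqref{stepC} with the coefficients in $\me$. We choose $K_1$ so large that the first term of $\mathcal R_j$ is absorbed by the dissipation of lower order. We then choose $\delta_2$, $\zeta$ and $(1-\omega)\e$ so small that the other terms with a factor $\sigma$ are absorbed. This gives
\[
\frac d{dt}\me+c\sigma\|g\|_N^2\le C\beta^{1/2}\me+C\mf.
\]
In case (B), $\mf\le C\beta(\me+\lambda_0^2)$. In case (A),
\[
C\mf\le\frac c2(\sigma+\beta^{1/2})\|g\|_N^2+\frac{C'\beta^2}{\sigma+\beta^{1/2}}+C'\beta(\me+\e).
\]
Since $\beta^{1/2}$ is integrable on $(0,\infty)$, Gr\"onwall's lemma proves \eqref{top}.

Finally, let $\mathcal G=\sum_{|\pa|\le N-1}K_1^{N-|\pa|}\|\pa g\|_{W_{|\pa|}}^2$. Summing \eqref{stepA} alone in the same way, we find
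\[
\mathcal G'+c\sigma\mathcal G\le C\beta^{1/2}\mathcal G+C\beta\sqrt{\mathcal G},
\]
which implies \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:4}

\subsection{Existence on $I$}\label{ssec:ex}

We are in case (A), and we take $U(0)=\bar U(0)$. Then $z,r,y,Y$ vanish at $t=0$, and $g(0,x,w)=g_0(x,\bar U(0,x)+w)$. Since $W\le1/M$ and $\bar U(0)\in W^{N,\infty}$, we have $\mn(0)\le C\delta$. Also, $\mathsf d\to0$ as $\e\to0$ by dominated convergence.

Take $\delta_0$ and $\e_0$ small. By \eqref{top}, as long as \eqref{H1} and \eqref{H2} hold, they hold with $\delta_1/2$ and $\delta_2/2$. For fixed $\e$ the weights $W$ and $1/\Phi$ are equivalent on compact time intervals. Hence $\mn$ is continuous along the solution of Lemma \ref{L:local}, and $\|F\|_{\mh^N_t}$ stays bounded. By continuation, the solution exists on all of $I$ and satisfies \eqref{H1} and \eqref{H2}. Returning to the variable $v$ gives a regular solution of \eqref{main}. It is unique by Lemma \ref{L:local}.

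\subsection{Convergence rates}

\noindent$\bullet$ (Step A: Distance to local equilibrium) For (BGK) we have $\sigma=1/\e$, so the integral in \eqref{low} is at most $C\e$.

For (HS) we have $\sigma=e^{-t}/\e$, and the integral is at most $C\sup_{s\le t}\beta(s)/\sigma(s)=C\e e^{(1-\kappa)t}$. If $t>t_\e:=\log(1/\e)$, we split it at $t_\e$ and obtain the bound $C\e^\kappa+C\int_{t_\e}^\infty\beta\,ds\le C\e^\kappa$.

In both cases $\int_0^t\sigma\ge\min\{t,1\}/(2\e)$ and $e_\e\ge\e$. Therefore
\begin{equation}\label{grate}
\|g(t)\|_{N-1}\le C\delta e^{-ct/\e}+Ce_\e(t).
\end{equation}
By \eqref{sob}, \eqref{basic} and \eqref{back}, this proves the second estimate in \eqref{rate2}.

\medskip
\noindent$\bullet$ (Step B: Rescaled moments) The identity $\Pi\mt M=-\Pi\mt g$ reads
\[
\pa_tm+U\cdot\nabla m+\lambda\sum_{i=1}^3\mathsf A_i(m)\pa_{x_i}m+\mathsf B(m)[\rho-1,\nabla U,E]=-\Pi\mt g.
\]
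Here $\mathsf B(m)$ is linear in the bracket and smooth in $m$. By \eqref{S},
\[
\mathsf A_i(m)=\Big(\intr w_i\,\phi\otimes\phi\,\sfM(m)\,dw\Big)\mathsf S(m),
\]
so $\mathsf S\mathsf A_i$ is symmetric. Since $\Pi\pa_tg=0$, we have $\|\Pi\mt g\|_{H^{N-2}}\le C\beta\|g\|_{N-1}$. By \eqref{res}, $\bar m$ solves the same system with coefficients $(\bar\rho,\bar U,E)$ and zero right-hand side. Subtracting, we get
\[
\Big\|\pa_tz+U\cdot\nabla z+\lambda\sum_i\mathsf A_i(m)\pa_{x_i}z\Big\|_{H^{N-2}}\le C\beta\big(\|z\|_{H^{N-2}}+\mx_{N-1}+\|g\|_{N-1}\big).
\]
Let
\[
\mathcal Y^2=\mx_{N-1}^2+\sum_{|k|\le N-2}\intt\mathsf S(m)\pa_x^kz\cdot\pa_x^kz\,dx.
\]
The coefficients $U$ and $\lambda\mathsf A_i(m)$ are $O(\beta)$ in $H^N$, and $\pa_t\mathsf S(m)$ is $O(\beta)$ in $L^\infty$. The energy estimate for symmetric hyperbolic systems and \eqref{X} give $(\mathcal Y^2)'\le C\beta(\mathcal Y^2+\mathcal Y\|g\|_{N-1})$. Since $\mathcal Y(0)=0$ and $e_\e$ is nondecreasing, \eqref{grate} yields
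\begin{equation}\label{zrate}
\|z(t)\|_{H^{N-2}}\le C\int_0^t\beta\|g\|_{N-1}\,ds\le C\min\big\{e_\e(t),\,\e e^{(1-2\kappa)t}\big\}.
\end{equation}
As $T_f/\bar T=\theta(m)/\theta(\bar m)$, the first estimate in \eqref{rate2} follows.

\medskip
\noindent$\bullet$ (Step C: Physical variables) By \eqref{zrate},
\begin{equation}\label{lz}
\lambda\|z\|_{H^{N-2}}\le C\e\beta^2.
\end{equation}
In particular, $q_{N-2}\le\beta^2(\|n-\bar n\|_{H^{N-3}}+C\e)$. The droplet density satisfies
\[
\pa_t(n-\bar n)+\nabla\cdot((n-\bar n)U)=-\nabla\cdot(\bar nY+\lambda J).
\]
Let $\mathcal Z^2=\|n-\bar n\|_{H^{N-3}}^2+\mx_{N-2}^2$. The transport estimate for this equation, \eqref{lz} and the first inequality in \eqref{X} give $(\mathcal Z^2)'\le C\beta(\mathcal Z^2+\e^2)$. Since $\mathcal Z(0)=0$, we conclude that
\begin{equation}\label{final}
\|n-\bar n\|_{H^{N-3}}+\beta^{-1}\|(r,y,Y)\|_{H^{N-2}}\le C\e.
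\end{equation}
Finally, $u_f-\bar U=Y+\lambda J/n$ and $T_f-\bar T=\lambda^2(\theta(m)-\theta(\bar m))$. Thus \eqref{lz} and \eqref{final} imply \eqref{rate1}. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{sec:5}

\subsection{Proof of Theorem \ref{T2}}

We are in case (B), with $U(0)=U_0$ and $F(0)=M_0+g_0$. Then $z(0)=0$ and $\mn(0)^2+\mathsf d\le C\delta_0^2$. Proposition \ref{P} imposes no condition on $\e$ in this case. For small $\delta_0$, the argument of Section \ref{ssec:ex} gives a unique global regular solution satisfying \eqref{H1} and \eqref{H2}. The stated bounds follow from \eqref{back} and \eqref{point}.

To construct the solution of \eqref{two}, take $g_0=0$ and let $\e\to0$. By \eqref{dtm} and \eqref{resc}, the functions $(m,U,\rho,u)$ are bounded in $H^N$, and their time derivatives are bounded in $H^{N-1}$. A subsequence therefore converges in $C([0,t];H^{N-1})$ for every $t$. By \eqref{top},
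\[
\int_0^t\|g\|_N^2\,ds\le C\e\lambda_0^{-1}e^t\to0.
\]
Hence all velocity moments of $f-\mm(f)$ tend to zero in $L^2((0,t)\times\T^3)$. We can pass to the limit in the gas equations and in the balance laws for the mass, momentum and energy of $f$. The limit solves \eqref{two} with the prescribed data, and it inherits the bounds. \qed

\subsection{Proof of Theorem \ref{T3}}

We use the notation of Section \ref{sec:4}. For the flow \eqref{shear} we have $E=0$ and $\bar M=M_{1,0,1}$. On the interval $I_\e=[t_\e,t_\e+1]$,
\[
\lambda\le\e,\qquad \sigma\le1,\qquad e^{-\varkappa t}\simeq\e^\varkappa.
\]
Below, $o(1)$ refers to the limit $\e\to0$ and is uniform on $I_\e$. Let $\psi=w_1w_2\cos2\pi x_2$ and
\[
\mathsf g=\sup_{t\in I_\e}\inttr\lw^3|g|\,dxdw.
\]
Since $\int w_1w_2M\,dw=J_1J_2/n$, testing $\mt F=\sigma Q(F)$ with $\psi$ gives
\begin{equation}\label{stress}
\frac d{dt}\iint\psi g\,dxdw=\iint FD\psi\,dxdw-\frac d{dt}\intt\frac{J_1J_2}n\cos2\pi x_2\,dx+\sigma\iint\psi Q(F)\,dxdw=:\mathsf J_1+\mathsf J_2+\mathsf J_3.
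\end{equation}

By \eqref{final}, the functions $\rho-1$, $U-\bar U$ and $\nabla(U-\bar U)$ are $O(\e)$ in $L^2$. By \eqref{grate} and \eqref{zrate}, $\int w_2^2F\,dw=1+o(1)$ uniformly in $x$. Therefore
\[
\mathsf J_1=-2\pi e^{-\varkappa t}\iint w_2^2F\cos^22\pi x_2\,dxdw+O(\e)=-(\pi+o(1))e^{-\varkappa t}.
\]
Next, $\Pi\mt F=0$ implies
\[
\|\pa_tm\|_{L^2}\le C\big(\lambda+\|(\rho-1,U)\|_{H^1}\big)\le C\e^\varkappa.
\]
Since $\|J\|_{L^2}=o(1)$ by \eqref{zrate}, we get $\mathsf J_2=o(\e^\varkappa)$. Finally, $Q(F)=B(F+M,g)$, and the third moments of $F+M$ are bounded uniformly in $x$. The weak form of $B$ then gives $|\mathsf J_3|\le C\mathsf g$.

Integrating \eqref{stress} over $I_\e$, we find $\mathsf g\ge c\e^\varkappa$ for small $\e$. On the other hand, \eqref{basic} and \eqref{H2} give, for $R\ge1$,
\[
\mathsf g\le CR^3\sup_{t\in I_\e}\|g(t)\|_{L^1}+Ce^{-cR^2}.
\]
We take $R^2$ to be a large multiple of $|\log\e|$ and use \eqref{back}. \qed

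\appendix

\section{Proof of Lemma \ref{L:fluid}}\label{app:A}

The proof follows the energy method of \cite{MN80}; see \cite{CK16} for a related system with drag. The droplet density need not be close to a constant. No constant in this appendix depends on $\kappa$.

The differences satisfy
\begin{align*}
&\pa_tr+u\cdot\nabla r+\rho\nabla\cdot y=P_1,\\
&\pa_ty+\mathsf h(\rho)\nabla r-\mu\rho^{-1}\Delta y=n(Y-y)+P_2,\\
&\pa_tY+U\cdot\nabla Y=\rho(y-Y)+P_3,
\end{align*}
where
\begin{align*}
P_1&=-y\cdot\nabla\bar\rho-r\nabla\cdot\bar u,\qquad P_3=-Y\cdot\nabla\bar U+r(\bar u-\bar U),\\
P_2&=-u\cdot\nabla y-y\cdot\nabla\bar u-(\mathsf h(\rho)-\mathsf h(\bar\rho))\nabla\bar\rho+\mu(\rho^{-1}-\bar\rho^{-1})\Delta\bar u+(n-\bar n)(\bar U-\bar u)+\lambda J.
\end{align*}
Let $X=\|(r,y,Y)\|_{H^s}$. By \eqref{ref} and \eqref{H1},
\[
\|(P_1,P_3)\|_{H^s}\le C\beta X,\qquad \|P_2\|_{H^{s-1}}\le C(\beta X+q_s),
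\]
\[
\|(\rho-1,u,U)\|_{H^{N+1}}+\|(\pa_t\rho,\pa_tn)\|_{L^\infty}\le C\beta.
\]
We use the commutator estimate $\|[\pa_x^k,\varphi]h\|_{L^2}\le C\|\nabla\varphi\|_{H^N}\|h\|_{H^{s-1}}$ for $|k|\le s$. In the four computations below, the terms $P_i$, the transport terms, the commutators with functions of $(\rho,u,U)$, and the derivatives of the multipliers are all bounded by
\[
\mathsf{Err}=C(\beta X+q_s)\big(X+\|\nabla y\|_{H^s}\big).
\]

\noindent$\bullet$ (Step A: Zeroth-order estimate) We multiply the three equations by $2\mathsf h(\rho)r/\rho$, $2y$ and $2nY/\rho$. The pressure terms cancel up to $\mathsf{Err}$, and the drag terms add up to $-2n|y-Y|^2$. Thus
\begin{equation}\label{A1}
\frac d{dt}\intt\Big(\frac{\mathsf h(\rho)}\rho r^2+|y|^2+\frac n\rho|Y|^2\Big)dx+c\big(\|\nabla y\|_{L^2}^2+\|y-Y\|_{L^2}^2\big)\le\mathsf{Err}.
\end{equation}

\noindent$\bullet$ (Step B: Higher-order estimates) We apply $\pa_x^k$, $1\le|k|\le s$, to the first two equations and use the same multipliers. In the terms containing $n(Y-y)$ and $P_2$ we integrate by parts once, so that $n\in H^N$ suffices. This gives
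\begin{equation}\label{A2}
\frac d{dt}\sum_{1\le|k|\le s}\intt\Big(\frac{\mathsf h(\rho)}\rho|\pa_x^kr|^2+|\pa_x^ky|^2\Big)dx+c\|\nabla^2y\|_{H^{s-1}}^2\le C\|y-Y\|_{H^{s-1}}^2+\mathsf{Err}.
\end{equation}
The third equation gives
\begin{equation}\label{A3}
\frac d{dt}\|\nabla Y\|_{H^{s-1}}^2+c\|\nabla Y\|_{H^{s-1}}^2\le C\|\nabla y\|_{H^{s-1}}^2+\mathsf{Err}.
\end{equation}
From the first two equations we also obtain
\begin{equation}\label{A4}
\frac d{dt}\sum_{|k|\le s-1}\intt\pa_x^ky\cdot\nabla\pa_x^kr\,dx+c\|\nabla r\|_{H^{s-1}}^2\le C\|\nabla y\|_{H^s}^2+C\|y-Y\|_{H^{s-1}}^2+\mathsf{Err}.
\end{equation}

\noindent$\bullet$ (Step C: Conclusion) For every $\zeta>0$,
\begin{align*}
\|y-Y\|_{H^{s-1}}^2&\le C\big(\|y-Y\|_{L^2}^2+\|\nabla y\|_{H^{s-1}}^2+\|\nabla Y\|_{H^{s-1}}^2\big),\\
\|\nabla y\|_{H^{s-1}}^2&\le\zeta\|\nabla^2y\|_{H^{s-1}}^2+C_\zeta\|\nabla y\|_{L^2}^2.
\end{align*}
To \eqref{A2} we add a large multiple of \eqref{A3}, then a larger multiple of \eqref{A1}, and finally a small multiple of \eqref{A4}. We obtain $\ml_s\simeq X^2$ with $\ml_s'+c\mathcal D_s\le C\,\mathsf{Err}$, where
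\[
\mathcal D_s=\|\nabla r\|_{H^{s-1}}^2+\|\nabla y\|_{H^s}^2+\|\nabla Y\|_{H^{s-1}}^2+\|y-Y\|_{L^2}^2.
\]
Conservation of mass and momentum gives
\[
\intt r\,dx=0,\qquad \intt(\rho y+nY)\,dx=-\intt\big(r\bar u+(n-\bar n)\bar U+\lambda J\big)\,dx.
\]
Hence, by Poincar\'e's inequality,
\[
X^2+\|\nabla y\|_{H^s}^2\le C\mathcal D_s+C(\beta X+q_s)^2.
\]
We apply Young's inequality to $\mathsf{Err}$ and use $\beta\le1$. This proves the lemma. \qed

\section{Proof of Lemma \ref{L:local}}\label{app:B}

We use an iteration similar to those in \cite{CJ22,M10}. Constants may now depend on $\e$, $\lambda_0$, $t_1$ and $R$. Write $Q(F)=Q^+(F)-\nu(F)F$, where the gain term $Q^+(F)$ and the collision frequency $\nu(F)$ are nonnegative for $F\ge0$. The zeroth iterate equals the data, except that $u^0$ is the heat flow of $u(t_0)$. Given the $i$th iterate, we solve the linear equations
\begin{align*}
&\mt^iF^{i+1}+\sigma\nu(F^i)F^{i+1}=\sigma Q^+(F^i),\\
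&\pa_tU^{i+1}+U^i\cdot\nabla U^{i+1}=\rho^i(u^i-U^i)-\lambda E,\\
&\pa_t\rho^{i+1}+\nabla\cdot(\rho^{i+1}u^i)=0,\\
&\pa_tu^{i+1}-\frac\mu{\rho^{i+1}}\Delta u^{i+1}=-u^i\cdot\nabla u^i-\mathsf h(\rho^{i+1})\nabla\rho^{i+1}+n^i(U^i-u^i)+\lambda J^i,
\end{align*}
where $\mt^i$ is built from $(\rho^i,U^i)$. Integration along characteristics gives $F^{i+1}\ge0$.

\medskip
\noindent$\bullet$ (Step A: Uniform bounds) Suppose that the $i$th iterate satisfies \eqref{point}. The proof of Lemma \ref{L:weight}(ii) applies separately to the gain and loss terms, and also with the weight $1/\Phi$. For (BGK), \eqref{basic} gives $\|Q^+(F^i)\|_{\mh^N_t}\le C(\|m^i\|_{H^N})$. We distribute derivatives as in Lemmas \ref{L:coll} and \ref{L:trans}. The collision terms and the commutators then lose at most one power of $w$. By \eqref{gain},
\[
\frac d{dt}\|F^{i+1}\|_{\mh^N_t}^2+c\|\lw F^{i+1}\|_{\mh^N_t}^2\le C_i\big(1+\|F^{i+1}\|_{\mh^N_t}^2\big),
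\]
where $C_i$ depends only on $\|F^i\|_{\mh^N_t}$ and $\|(\rho^i,U^i)\|_{H^{N+1}}$.

Transport estimates bound $\rho^{i+1}$ and $U^{i+1}$ in $H^{N+1}$, since $\|u^i\|_{L^1_tH^{N+2}}\le\sqrt\tau\|u^i\|_{L^2_tH^{N+2}}$. The right-hand side of the parabolic equation is bounded in $L^\infty_tH^N$, which bounds $u^{i+1}$ in $C_tH^{N+1}\cap L^2_tH^{N+2}$. The time derivatives of $m^{i+1}$, $\rho^{i+1}$ and $A^{i+1}$ are bounded in $L^\infty$. For small $\tau$, the iteration therefore preserves a fixed ball in these spaces, and it preserves \eqref{point}.

\medskip
\noindent$\bullet$ (Step B: Cauchy estimates) We apply the same estimates to differences of consecutive iterates, with one derivative less. The only term that loses both a derivative and a weight is $(\mt^i-\mt^{i-1})F^i$. It satisfies
\[
\|\lw^{-1}(\mt^i-\mt^{i-1})F^i\|_{\mh^{N-1}_t}\le C\|(\rho^i-\rho^{i-1},U^i-U^{i-1})\|_{H^N}\|F^i\|_{\mh^N_t},
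\]
so the gain from \eqref{gain} absorbs it. For small $\tau$ the iteration is a contraction for the norm
\[
\|F\|_{C_t\mh^{N-1}_t}+\|(\rho,u,U)\|_{C_tH^N}+\|u\|_{L^2_tH^{N+1}}.
\]
The limit solves \eqref{resc} and has the bounds of Step A. Its derivatives of highest order solve linear transport or parabolic equations with sources in the spaces used there. The energy identities for these equations give continuity in time.

\medskip
\noindent$\bullet$ (Step C: Uniqueness) Consider two regular solutions of \eqref{main} on a compact time interval. We repeat the difference estimate of Step B in the original variables, with the weight $\exp(a_1e^{-K_2t}|v|^2)$. We take $a_1$ small and $K_2$ larger than $2\|\rho\|_{L^\infty}+2$ for both solutions. The analogue of \eqref{gain} then holds, and Gr\"onwall's lemma shows that solutions with the same data coincide. \qed

\end{document}
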